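\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\nb}{n_{\mathrm b}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title{Topology in viscous shallow-water waves:\\ dissipation does not restore bulk-edge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
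\maketitle

\begin{abstract}
We add ordinary viscosity $\mu$ to the rotating shallow-water model with odd viscosity $\nu$, so that bands and edge modes acquire complex frequencies. We find the exact range of parameters in which the upper band stays isolated. In this whole range the number of edge modes is the Chern number minus a winding of the scattering amplitude at infinite momentum. This holds for every local boundary condition, self-adjoint or not, unless all frequencies are eigenvalues at all momenta. The winding is expressed through the roots of one polynomial. For conditions of first order it takes exactly five values, whatever the viscosity, and each occurs at a coast that supplies no energy. In the family studied by Graf, Jud and Tauber, viscosity widens the window of violation from $|a|<\sqrt2$ to $|a|<\sqrt{2+\mu^2/\nu^2}$.
\end{abstract}

\section{Introduction}

The linear waves of a rotating fluid layer obey an equation of Schr\"odinger type, and their bands can be studied like those of a topological insulator \cite{DMV}. When an odd viscosity $\nu$ \cite{Avron} of the same sign as the Coriolis parameter $f$ is included, the upper band of the shallow-water model has Chern number $\pm2$ \cite{Souslov,TDV19}. Bulk-edge correspondence then predicts two edge modes along a coast.

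The prediction can fail. Following \cite{TDV20}, Graf, Jud and Tauber \cite[Thm.~2.9]{GJT} proved that, within a one-parameter family of self-adjoint boundary conditions, the number of modes is $1$, $2$ or $3$. They traced the mismatch to the phase of the scattering amplitude at infinite momentum, where Levinson's theorem breaks down. Their result assumes $0<4\nu f<1$ and omits three values of the parameter. Graf and Tarantola \cite{GT} went on to chart the local self-adjoint conditions of first order. Related work deals with loops of boundary conditions \cite{TT}, the regularized Dirac operator \cite{JT} and general self-adjoint realizations \cite{KS,Bal}. Rapoport and Goldstein \cite{RG} allowed for friction at the coast, and found that edge modes then meet the band at zeros of the scattering amplitude. They also examined, partly numerically, large odd viscosity and the case $\nu f<0$.

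In these analyses of the violation the bulk is lossless. Yet the violation originates at short wavelengths, where a real fluid is most strongly damped. An ordinary viscosity $\mu$ has the same differential order as $\nu$ and cannot be neglected there. Its effect on the bulk bands was discussed in \cite{Souslov}, but we know of no count of the edge modes in its presence. One may therefore suspect that the violation is an artefact of the lossless model.

We show that it is not. We extend the theorem of \cite{GJT} to all $f$, $\nu$, $\mu$ for which the upper band is isolated, namely $f\ne0$ and $8f\mu^2+3\sqrt3\,\mu<27\nu$. The boundary condition may have any order and complex coefficients. It need not be elliptic or generic, and embedded eigenvalues are allowed. For conditions of first order we determine the exact set of possible mismatches. As an example, when $f>0$ a no-slip coast has two edge modes and a Navier slip coast has three, for every viscosity in the range.

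With dissipation the scattering amplitude is not unitary, and its phase along the band limit misses some of the modes. We count the modes instead as the flux of the zero set of an Evans function through a closed surface. The link between such zeros and Chern numbers is familiar from the stability theory of travelling waves \cite{AGJ}. The comparison of two bulk sections and the local form of Levinson's theorem are adapted from \cite{GP,GJT}. At infinite momentum we are led to a Lopatinskii determinant with parameter, as in \cite{AV}.

Sect.~\ref{sec:main} introduces the model and states the results, and Sect.~\ref{sec:proofs} contains the proofs. App.~\ref{app:band} analyzes the bulk dispersion relation. App.~\ref{app:bulk} adds bulk viscosity and drag.

\section{Viscous shallow-water model and its topology}\label{sec:main}

\subsection{The linearized, rotating and viscous model}

The unknown $\psi=(\eta,u,v)$ consists of the surface elevation and the horizontal velocity $U=(u,v)$. It evolves by
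\begin{subequations}\label{eq:model}
\begin{align}
\partial_t\eta&=-\partial_xu-\partial_yv,\\
\partial_tu&=-\partial_x\eta-(f+\nu\nabla^2)v+\mu\nabla^2u,\\
\partial_tv&=-\partial_y\eta+(f+\nu\nabla^2)u+\mu\nabla^2v.
\end{align}
\end{subequations}
We take $f\neq0$, $\nu>0$ and $\mu\ge0$. The sign of $\nu$ is no restriction, because a reflection reverses both $f$ and $\nu$. The model of \cite{GJT} has $\mu=0$. We abbreviate
\[
\alpha=\nu-\ii\mu,\qquad \beta=\nu+\ii\mu,\qquad \rho=\mu/\nu=\tan\theta,\qquad 0\le\theta<\pi/2.
\]
On the half-plane $y>0$, integration by parts gives the energy balance
\[
\frac{\dd}{\dd t}\,\frac12\int|\psi|^2=-\mu\int|\nabla U|^2-\Re\int_{y=0}(\bar u\sigma_x+\bar v\sigma_y)\,\dd x,
\]
where $\sigma=(\sigma_x,\sigma_y)$ is given by
\[
\sigma_x=\mu\partial_yu-\nu\partial_yv,\qquad \sigma_y=\nu\partial_yu+\mu\partial_yv-\eta.
\]
A boundary condition is called \emph{passive} if it makes the real part of the last integral non-negative.

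\subsection{Topology in the bulk}

A plane wave $\ee^{\ii(k_xx+k_yy-\omega t)}$ with $X=k_x^2+k_y^2$ requires
\begin{equation}\label{eq:disp}
\omega\big[(\omega+\ii\mu X)^2-(f-\nu X)^2\big]-X(\omega+\ii\mu X)=0.
\end{equation}
This relation is cubic in $\omega$ and quadratic in $X$. For real $X$ its roots are symmetric under $\omega\mapsto-\bar\omega$.

\begin{prop}\label{prop:bulk}
\begin{enumerate}
\item[(a)] Eq.~\eqref{eq:disp} has a root with $\Re\omega>0$ for every $X\ge0$ if and only if
\begin{equation}\label{eq:gap}
8f\mu^2+3\sqrt3\,\mu<27\nu.
\end{equation}
Otherwise the bands starting at $\omega=\pm|f|$ collide at a finite momentum.
\item[(b)] Under \eqref{eq:gap} that root $\omega_+(X)$ is unique and simple. Its eigenlines form a bundle over $\R^2\cup\{\infty\}$ with Chern number $C_+=1+\sgn f$.
\item[(c)] Assume in addition that $\mu>0$ or $2\nu f<1$. If $X_1\ge0$ and $\omega=\omega_+(X_1)$, then the second root $X_2$ of \eqref{eq:disp} lies outside $[0,\infty)$. In particular $\omega_+$ is injective and $\omega_+'\ne0$.
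\end{enumerate}
\end{prop}

The Chern number is computed in Sect.~\ref{sec:evans}, and the rest is proved in App.~\ref{app:band}. By (a) the upper band has no index of its own beyond \eqref{eq:gap}, which we assume from now on.

\subsection{Edge modes}

At the coast $y=0$ we impose
\begin{equation}\label{eq:bc}
B(-\ii\partial_x,-\ii\partial_y,\ii\partial_t)\,\psi\big|_{y=0}=0,
\end{equation}
where $B$ is any $2\times3$ matrix of complex polynomials. We write $k=k_x$. At fixed $k$ the upper band fills the curve $\Sigma_k=\{\omega_+(X):X\ge k^2\}$. Let
\[
\mathcal R=\{(k,\omega)\in\R\times\C:\ \Re\omega>0,\ \omega\notin\Sigma_k\}.
\]
A point of $\mathcal R$ is an \emph{edge mode} if \eqref{eq:model} and \eqref{eq:bc} have a solution $\widetilde\psi(y)\ee^{\ii(kx-\omega t)}\neq0$ that decays as $y\to\infty$. We call \eqref{eq:bc} \emph{admissible} unless every point of $\mathcal R$ is an edge mode. Without this requirement there is nothing to count. The multiplicity of a mode is its order as a zero of the Evans function \eqref{eq:D}.

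\begin{lem}\label{lem:branches}
For an admissible condition there is a finite set $K\subset\R$ with the following property. Over each component of $\R\setminus K$ the edge modes form finitely many disjoint analytic branches $\omega_j(k)$ of constant multiplicity. Each branch has limits in $\C\cup\{\infty\}$ at both ends.
\end{lem}

\begin{defn}
A branch \emph{emerges} at $k_*\in\R$ if it tends to a point of $\Sigma_{k_*}$ as $k\downarrow k_*$. It \emph{disappears} if it does so as $k\uparrow k_*$. Both events are called \emph{mergers}. We let $\nb$ be the number of emerging branches minus the number of disappearing ones, with multiplicities.
\end{defn}

For self-adjoint problems the modes are real and can reach $\Sigma_k$ only at its lower end. Then $\nb$ is the edge index of \cite{GJT}, and the number of proper mergers of \cite{GT}. Bulk-edge correspondence is the statement $\nb=C_+$.

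Our main example is the passive family
\begin{equation}\label{eq:family}
v=0,\qquad \nu\,\partial_xu=a\,(\sigma_x-\ell u),\qquad a\in\R,\quad\ell\ge0.
\end{equation}
For $\mu=\ell=0$ the second condition is $\partial_xu+a\partial_yv=0$, as in \cite{GJT}. The shear stress at an impermeable coast is $\sigma_x+\nu\partial_xu$, so $a=-1$ is Navier slip with friction coefficient $\ell$. The value $a=0$ gives no-slip for $k\neq0$.

\begin{prop}\label{prop:diagram}
Let $a_c=\sqrt{2+\mu^2/\nu^2}$. The phase diagram of \eqref{eq:family} is
\[
\begin{array}{c|ccccc}
 & a<-a_c & -a_c<a<0 & a=0 & 0<a<a_c & a>a_c\\ \hline
\nb-C_+ & 0 & 1 & 0 & -1 & 0
\end{array}
\]
At $|a|=a_c$ one has $\nb-C_+=-\sgn a$ if $\mu,\ell>0$, and also if $\mu=\ell=0<f$.
\end{prop}

\subsection{Scattering theory}\label{sec:scatt}

For $(k,\kappa)\in\R^2$ put $X_1=R^2=k^2+\kappa^2$ and $\omega=\omega_+(X_1)$. Let $X_2$ be the second root of \eqref{eq:disp}. It lies outside $[0,\infty)$ when $R$ is large, and for all $R$ in the situation of Prop.~\ref{prop:bulk}(c). We then set
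\[
s_1=-\ii\kappa,\qquad s_2=\sqrt{k^2-X_2},\qquad \Re s_2>0.
\]
There are two plane waves $\psi_1(k,\pm\kappa)\ee^{\pm\ii\kappa y}$ and one evanescent wave $\psi_2\ee^{-s_2y}$ at this frequency. We choose the amplitudes analytic and non-zero, with $\psi_2$ even in $\kappa$.

\begin{defn}
The \emph{Jost function} and the \emph{scattering amplitude} are
\[
g(k,\kappa)=\det\big(B(k,\ii s_1,\omega)\psi_1,\ B(k,\ii s_2,\omega)\psi_2\big),\qquad
S(k,\kappa)=-\frac{g(k,-\kappa)}{g(k,\kappa)}.
\]
\end{defn}

By Cramer's rule, $\psi_1(k,-\kappa)\ee^{-\ii\kappa y}+S\psi_1(k,\kappa)\ee^{\ii\kappa y}$ satisfies \eqref{eq:bc} once a suitable evanescent wave is added. For large $R$ we normalize $\psi_1$ by $u+\ii v=1$ and $\psi_2$ by $u-\ii v=1$. This makes $\psi_1$ regular at infinity.

The function $g$ may vanish on every large circle. We therefore continue it analytically and define
\begin{equation}\label{eq:w}
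w_\infty=\lim_{R\to\infty}\lim_{\epsilon\downarrow0}\frac1{2\pi\ii}\int_{\mathcal C_R}S_\epsilon^{-1}\dd S_\epsilon,\qquad
S_\epsilon(k,\kappa)=-\frac{g(k,-\kappa+\ii\epsilon)}{g(k,\kappa+\ii\epsilon)}.
\end{equation}
Here $\mathcal C_R$ is the half-circle $k^2+\kappa^2=R^2$, $\kappa\ge0$, run counter-clockwise. Factors of $g$ that depend only on $k$ cancel in $S_\epsilon$. If $g$ has no zeros for large $R$ one may put $\epsilon=0$, and $w_\infty$ is the contribution from infinity in \cite[Thm.~2.9]{GJT}.

\begin{lem}\label{lem:principal}
For an admissible condition there are integers $d$ and $n\ge0$, and homogeneous polynomials $P$, $Q$ in $(k,\kappa)$ of degrees $n$ and $n-1$, such that
\begin{equation}\label{eq:G}
g(R\cos\phi,R\sin\phi)=R^d\big(G(\cos\phi,\sin\phi)+O(R^{-1})\big)
\end{equation}
uniformly for $\phi$ in a complex strip around the real axis, where
\[
G=P+\varsigma Q,\qquad \varsigma=\sqrt{k^2+\ee^{-2\ii\theta}(k^2+\kappa^2)},\qquad\Re\varsigma>0.
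\]
The homogeneous polynomial $F=P^2-\varsigma^2Q^2$, of degree $2n$, is not zero.
\end{lem}

Let $\xi_1,\dots,\xi_{2n}$ be the roots of $F$ in the variable $\xi=\kappa/k$, with $\infty$ counted as real. We can now state our main theorem.

\begin{thm}\label{thm:main}
Let $f\ne0$, $\nu>0$ and $\mu\ge0$ satisfy \eqref{eq:gap}, and let \eqref{eq:bc} be admissible.
\begin{enumerate}
\item[(i)] (Bulk-edge formula) The limit \eqref{eq:w} exists, and
\[
\nb=C_+-w_\infty.
\]
\item[(ii)] (Relative Levinson's theorem) Let $\mu>0$ or $2\nu f<1$. At each merger, $(k,\ii s_1)$ tends to a real zero of $g$, where $s_1$ is the smaller decay exponent of the mode in real part. The signed number of mergers at an isolated real zero is the winding number of $g$ around it.
\item[(iii)] (Violation at infinity) One has
\begin{equation}\label{eq:roots}
w_\infty=-\frac12\sum_{j=1}^{2n}\varepsilon_j,
\end{equation}
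where $\varepsilon_j=\sgn\Im\xi_j$ if $\xi_j$ is not real. A real root contributes a sign $\varepsilon_j=\pm1$ that is fixed by lower-order terms through \eqref{eq:exact}. In all cases $|w_\infty|\le n$.
\item[(iv)] (Optimal range) Among the admissible conditions of first order,
\begin{equation}\label{eq:first}
A_0U+A_1\partial_xU+A_2\sigma=0,\qquad A_i\in\C^{2\times2},
\end{equation}
the mismatch $\nb-C_+$ takes exactly the values $0,\pm1,\pm2$. For every $f,\nu,\mu$ as above, each value is attained by a passive condition with real coefficients.
\end{enumerate}
\end{thm}

At $\mu=0$ the class \eqref{eq:first} contains the self-adjoint conditions of \cite{GT}. Statements (i), (iii) and (iv) include the regime $\mu=0$, $2\nu f>1$, in which two scattering channels are open at low frequencies.

\begin{rem}
A zero of $g$ with $\kappa=0$ produces the phase jump of $S$ at the band limit found in \cite[Thm.~6.11]{GP}. A zero with $\kappa\ne0$ describes a single plane wave that satisfies the boundary condition together with a boundary layer, without a second plane wave. Such mergers were identified for a lossless bulk in \cite{RG}. The phase along the band limit does not detect them.
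\end{rem}

\begin{rem}
The theorem concerns a straight coast and constant coefficients. In the cases of $|a|=a_c$ not listed in Prop.~\ref{prop:diagram}, it shows that $\nb-C_+$ is $0$ or $-\sgn a$. We have not evaluated the sign that decides between the two.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Sections, Evans function and Chern number}\label{sec:evans}

Put $u_\pm=u\pm\ii v$, $z_\pm=k\pm\ii k_y$ and $\tau=1/(2\omega)$, so that $X=z_+z_-$. For $\Re\omega>0$ the system \eqref{eq:model} is equivalent to $\eta=\tau(z_-u_++z_+u_-)$ together with
\begin{equation}\label{eq:M}
M\begin{pmatrix}u_+\\u_-\end{pmatrix}=0,\qquad
M=\begin{pmatrix}q_+&-\tau z_+^2\\-\tau z_-^2&q_-\end{pmatrix},\qquad
\begin{aligned}q_+&=\omega+f-(\alpha+\tau)X,\\ q_-&=\omega-f+(\beta-\tau)X.\end{aligned}
\end{equation}
The left-hand side of \eqref{eq:disp} is $\omega\det M$. The coefficient of $X^2$ in $\det M$ is $-\alpha\beta-2\ii\mu\tau$, which is not zero because $\Re\tau>0$. Hence there are always two roots $X_1,X_2$. The point $(k,\omega)$ lies in $\mathcal R$ exactly when neither root is in $[k^2,\infty)$, that is, when both $s_j=\sqrt{k^2-X_j}$ can be taken with positive real part. The decaying solutions then form a space of dimension two.

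Set $k_y=\ii s$, so that $z_\pm=k\mp s$. Let $\Phi(s)\in\C^3$ be the amplitude with
\begin{equation}\label{eq:Phi}
(u_+,u_-)=(\tau z_+^2,\,q_+)\ \text{ if }f>0,\qquad (u_+,u_-)=(q_-,\,\tau z_-^2)\ \text{ if }f<0.
\end{equation}
Applying $M$ to this vector gives the components $0$ and $\det M$. Moreover $\Phi$ never vanishes. Indeed, if the relevant $z_\pm$ is zero then $X=0$, and the other component is $\omega+|f|\neq0$.

It follows that $\Phi(s_1)\ee^{-s_1y}$ and the divided difference of $\Phi(s)\ee^{-sy}$ at $s_1,s_2$ are a basis of the decaying solutions, also when $s_1=s_2$. Thus the edge modes are the zeros in $\mathcal R$ of the Evans function
\begin{equation}\label{eq:D}
D(k,\omega)=\frac{\det\big(B(k,\ii s_1,\omega)\Phi(s_1),\ B(k,\ii s_2,\omega)\Phi(s_2)\big)}{s_2-s_1}.
\end{equation}
This is a symmetric polynomial in $s_1,s_2$ with coefficients in $\C[k,\omega^{\pm1}]$. Hence $D$ is analytic on $\mathcal R$, holomorphic in $\omega$, and semi-algebraic.

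\begin{proof}[Proof of Lemma~\ref{lem:branches}]
The set $\Sigma_k$ is a half-line if $\mu=0$, and a simple arc going to infinity if $\mu>0$, by Prop.~\ref{prop:bulk}(c). So the fibers of $\mathcal R$ over $k$ are connected, and so is $\mathcal R$. The set of $k$ with $D(k,\cdot)\equiv0$ is semi-algebraic. It contains no interval because $D\not\equiv0$, and is therefore finite. Dividing by the appropriate power of $k-k_*$ at each of its points, we get
\begin{equation}\label{eq:Pi}
D=\Pi(k)\,\widetilde D,
\end{equation}
where $\Pi$ is a polynomial with only real roots and $\widetilde D$ is analytic and vanishes identically on no fiber.

The zero set of $\widetilde D$ is thus semi-algebraic with finite fibers. Outside finitely many $k$, such a set is a finite union of disjoint graphs of analytic semi-algebraic functions, and these have one-sided limits, possibly infinite \cite{BCR}. The multiplicities are constant by Rouch\'e's theorem. We include the roots of $\Pi$ in $K$.
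\end{proof}

\paragraph{Large momenta.} Dividing \eqref{eq:disp} by $X^3$ gives a cubic for $\omega/X$ whose roots at $1/X=0$ are $\alpha,0,-\beta$. They are simple, so $\omega/X$ is holomorphic in $1/X$ on each branch. The two outer branches are
\[
\omega=\alpha X-f+\frac1{2\alpha}+O(X^{-1}),\qquad \omega=-\beta X+f-\frac1{2\beta}+O(X^{-1}).
\]
The first is $\omega_+$, and inverting the second gives $X_2$. For $X_1=R^2$ we conclude that $\omega$ and $X_2$ are meromorphic in $R^{-2}$ near $0$, and that
\begin{equation}\label{eq:X2}
\alpha X_1+\beta X_2=2f-\frac{\nu}{\alpha\beta}+O(R^{-2}).
\end{equation}
In particular $X_2\sim-\ee^{-2\ii\theta}R^2\notin[0,\infty)$. Also $q_-(X_1)\sim2\nu X_1$ and $q_+(X_2)\sim-2\nu X_2$. The normalized amplitudes $\psi_1$ and $\psi_2$ have $(u_+,u_-)=(1,\delta_1)$ and $(\delta_2,1)$, where
\begin{equation}\label{eq:delta}
\delta_1=\frac{\tau(k+s_1)^2}{q_-(X_1)}\sim\frac1{4\nu\omega}\,\frac{k+s_1}{k-s_1},\qquad
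\delta_2=\frac{\tau(k-s_2)^2}{q_+(X_2)}\sim-\frac1{4\nu\omega}\,\frac{k-s_2}{k+s_2}.
\end{equation}
Both are $O(R^{-2})$, and so are the relative errors. Comparing with \eqref{eq:Phi} we find $\Phi(s_j)=c_j\psi_j$ with
\[
(c_1,c_2)=\begin{cases}\big(\tau(k+\ii\kappa)^2,\ q_+(X_2)\big),&f>0,\\ \big(q_-(X_1),\ \tau(k+s_2)^2\big),&f<0.\end{cases}
\]

\paragraph{Chern number.} At $\omega=\omega_+$, the vector $\Phi(-\ii\kappa)$ is a non-vanishing section of the upper band over $\R^2$. The section $\psi_1$ converges at infinity, to $(\eta,u_+,u_-)=(0,1,0)$. With the sign convention of \cite{GJT}, $C_+$ is the winding number of the transition function $c_1$ on a large circle. It equals $2$ for $f>0$ and $0$ for $f<0$, as stated in Prop.~\ref{prop:bulk}(b).

On the same circle $c_2$ is non-zero and depends on $k$ alone, and $\Re(s_2-s_1)>0$. Neither of these factors winds, so
\begin{equation}\label{eq:factor}
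D=\frac{c_1c_2}{s_2-s_1}\,g,\qquad \wind\frac{c_1c_2}{s_2-s_1}=C_+.
\end{equation}

\subsection{Counting edge modes at finite momentum}\label{sec:count}

\begin{proof}[Proof of Thm.~\ref{thm:main}(i)]
Let $Z$ be the zero set of $\widetilde D$, and $\Sigma=\{(k,\omega):\omega\in\Sigma_k\}$. By Lemma~\ref{lem:branches} the closure of $Z$ meets $\Sigma$ only at the finitely many mergers.

\emph{Step 1: a box.} Put $\omega_R=\omega_+(R^2)$. For large $R$ we have $\Re\omega_+'(R^2)>0$, the difference $\Re(\omega_+(X)-\omega_R)$ has the sign of $X-R^2$ for all $X\ge0$, and all mergers satisfy $\Re\omega<\Re\omega_R$. Consider
\[
\mathcal B=\{(k,\omega):\ |k|\le L,\ c\le\Re\omega\le\Re\omega_R,\ |\Im\omega|\le h\}.
\]
If $L>R$, $c>0$ is small and $h$ is large, then $\Sigma$ meets $\partial\mathcal B$ exactly in the segment $I=[-R,R]\times\{\omega_R\}$, and all mergers are inside $\mathcal B$. A neighborhood of $I$ is free of $Z$.

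The functions $\Re\omega_j$ and $\Im\omega_j$ have finitely many critical values. Hence, for all large $R$ and generic $c,h,L$, the set $Z$ meets $\partial\mathcal B$ in finitely many points. They lie in the interior of the faces and not over $K$, and the crossings are transversal.

\emph{Step 2: the flux.} Orient the branches by increasing $k$. At a point of $Z$ over $K$, Rouch\'e's theorem shows that the total multiplicities arriving and leaving are equal. So the only sources and sinks in $\mathcal B$ are the mergers. Therefore $\nb$ is the number of exits through $\partial\mathcal B$ minus the number of entries, with multiplicities.

Orient $\R\times\C$ by $(k,\Re\omega,\Im\omega)$ and $\partial\mathcal B$ by its outer normal. Near a branch of multiplicity $m$, the function $\widetilde D$ is $(\omega-\omega_j(k))^m$ times a non-vanishing factor. Its restriction to $\partial\mathcal B$ thus has a zero of index $m$ at an exit and $-m$ at an entry.

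Remove from $\partial\mathcal B$ a thin ellipse around $I$. What remains is a disk in $\mathcal R$ with oriented boundary
\[
\Gamma_\epsilon:\quad k=(R+\epsilon)\cos\phi,\quad \omega=\omega_R+\ii\epsilon\sin\phi,\qquad 0\le\phi\le2\pi.
\]
Summing the indices gives $\nb=\wind_{\Gamma_\epsilon}\widetilde D$ for small $\epsilon>0$.

\emph{Step 3: passing to $\kappa$.} On $\Gamma_\epsilon$ let $X_1$ be the root close to $R^2$, and $\kappa=\ii s_1$, so that $\Im\kappa>0$. Because $\Re\omega_+'(R^2)>0$, the number $\Im X_1=2\Re\kappa\Im\kappa$ has the sign of $\sin\phi$. Hence $(k,\kappa)\to(R\cos\phi,R\sin\phi)$ uniformly as $\epsilon\to0$. The linear homotopy to the loop $(R\cos\phi,R\sin\phi+\ii\epsilon)$ keeps $\Im\kappa>0$. Its image stays in $\mathcal R$ and near $I$, and so avoids $Z$. Put
\[
g_\epsilon(\phi)=g(R\cos\phi,R\sin\phi+\ii\epsilon),\qquad \widetilde g_\epsilon(\phi)=g_\epsilon(\phi)/\Pi(R\cos\phi).
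\]
By \eqref{eq:Pi} and \eqref{eq:factor}, $\widetilde g_\epsilon$ has no real zeros or poles, and $\nb=C_++\wind\widetilde g_\epsilon$. Finally $S_\epsilon=-\widetilde g_\epsilon(-\phi)/\widetilde g_\epsilon(\phi)$ for $0\le\phi\le\pi$. So the integral in \eqref{eq:w}, divided by $2\pi\ii$, equals
\begin{equation}\label{eq:wg}
-\wind\widetilde g_\epsilon=C_+-\nb
\end{equation}
for all large $R$ and all sufficiently small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(ii)]
By Prop.~\ref{prop:bulk}(c), exactly one exponent $s_1$ of a merging branch approaches the imaginary axis. It has a limit $-\ii\kappa_*$ because it is semi-algebraic in $k$. Near $(k_*,\kappa_*)$ the functions $g$ and $D$ differ by a non-vanishing factor, so $g(k_*,\kappa_*)=0$. Since $\omega_+'\ne0$, the map $\kappa\mapsto\omega$ is conformal and injective near $\kappa_*$ in $\Im\kappa>0$. The zeros of $g(k,\cdot)$ there are therefore edge modes, with the same multiplicities.

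Suppose that $(k_*,\kappa_*)$ is an isolated real zero. By Weierstrass preparation, $g$ is $\prod_l(\kappa-\kappa_l(k))$ times a unit, and no $\kappa_l(k)$ is real for $k\ne k_*$. Surround the zero by a rectangle whose width in $k$ is much smaller than its height in $\kappa$. Up to small errors, each root changes $\arg g$ by $\pi\sgn\Im\kappa_l$ along the right side and by $-\pi\sgn\Im\kappa_l$ along the left side. The other two sides contribute only small errors. The winding number is thus the number of roots with $\Im\kappa_l>0$ on the right minus that on the left.
\end{proof}

\subsection{The winding at infinity}\label{sec:infinity}

\begin{proof}[Proof of Lemma~\ref{lem:principal}]
Using \eqref{eq:delta} and $s_2^2=k^2-X_2$, write $g=\mathcal P+s_2\mathcal Q$, where $\mathcal P,\mathcal Q$ are polynomials in $(k,\kappa)$ with coefficients meromorphic in $R^{-2}$. On the circle of radius $R$ they have Laurent expansions $\sum_jR^jP_j(\phi)$ and $\sum_jR^jQ_j(\phi)$, with $j$ bounded above. The coefficients are trigonometric polynomials of parity $(-1)^j$ under $\phi\mapsto\phi+\pi$.

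By \eqref{eq:factor} and admissibility, $g\not\equiv0$. Let $d$ be the largest index with $(P_d,Q_{d-1})\ne(0,0)$. By \eqref{eq:X2} we have $s_2=R\,\varsigma(\cos\phi,\sin\phi)(1+O(R^{-2}))$ in a strip. This gives \eqref{eq:G} with $G=P_d+\varsigma Q_{d-1}$. In view of their parities, $P_d$ and $Q_{d-1}$ are restrictions to the unit circle of homogeneous polynomials of degrees $n$ and $n-1$, for some $n\equiv d$ mod $2$.

The function $\cos^2\phi+\ee^{-2\ii\theta}$ has simple complex zeros, since $\theta\ne\pi/2$. Hence $\varsigma$ is not a rational function of $\ee^{\ii\phi}$, and $F\ne0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(iii)]
Regard $G$ and $F$ as functions of $\phi$. By homogeneity,
\begin{equation}\label{eq:norm}
G(\phi)\,G(\phi+\pi)=(-1)^nF(\phi).
\end{equation}
Choose $\delta>0$ so small that all zeros of $F$ in the strip $|\Im\phi|\le\delta$ are real. Let $W_\pm$ be the winding numbers of $G$ along $\Im\phi=\pm\delta$.

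A factor $\sin\phi-\xi\cos\phi$ of $F$ with $\xi$ non-real winds $\sgn\Im\xi$ times along both lines. A factor belonging to a real root is a multiple of $\sin(\phi-\phi_0)$ and winds $\mp1$ times. If $N_0$ is the number of real roots, \eqref{eq:norm} gives
\[
2W_\pm=\sum_{\xi_j\text{ non-real}}\sgn\Im\xi_j\mp N_0.
\]
For large $R$ and small $\epsilon$, the function $g_\epsilon$ has the same winding numbers on the two lines. It therefore has $W_--W_+=N_0$ zeros per period in the strip. The real ones are the $2\deg\Pi$ zeros of $\Pi(R\cos\phi)$. Let $N_+$ and $N_-$ count those with $\Im\phi>0$ and $\Im\phi<0$, so that $N_++N_-+2\deg\Pi=N_0$.

Along $\Im\phi=\delta$, the function $\widetilde g_\epsilon$ winds $W_++\deg\Pi$ times. By the argument principle it winds $W_++\deg\Pi+N_+$ times along the real axis. Together with \eqref{eq:wg} this yields
\begin{equation}\label{eq:exact}
w_\infty=-\frac12\Big(\sum_{\xi_j\text{ non-real}}\sgn\Im\xi_j+N_+-N_-\Big).
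\end{equation}
This is \eqref{eq:roots}. A real root is given the sign of $\Im\phi$ at the zero of $g_\epsilon$ that it produces, and the zeros due to $\Pi$ are given opposite signs in pairs.
\end{proof}

\subsection{Phase diagram}\label{sec:diagram}

\begin{proof}[Proof of Prop.~\ref{prop:diagram}]
For the no-slip condition $g$ is a constant multiple of $1-\delta_1\delta_2\to1$, so $w_\infty=0$. The case $a=0$ differs from it by a factor $k$.

Let $a\neq0$. Up to a constant, $g$ is the second condition in \eqref{eq:family} evaluated on
\[
(1-\delta_2)\psi_1\ee^{-s_1y}+(1-\delta_1)\psi_2\ee^{-s_2y}.
\]
At $y=0$ this solution has $v=0$ and $u=1-\delta_1\delta_2$. Since $\sigma_x=\frac\ii2(\alpha\partial_yu_+-\beta\partial_yu_-)$, we obtain, again up to a constant,
\begin{equation}\label{eq:ga}
g=\frac{2\nu k}a+\alpha s_1-\beta s_2-2\ii\ell+(s_2-s_1)(\alpha\delta_2+\beta\delta_1)+O(R^{-3}).
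\end{equation}
Hence $G=2\nu k/a-\ii\alpha\kappa-\beta\varsigma$. From $\beta^2\varsigma^2=2\nu\beta k^2+\alpha\beta\kappa^2$ we get
\begin{equation}\label{eq:Fa}
F=-2\nu\alpha k^2\Big[\Big(\xi+\frac\ii a\Big)^2+\ee^{2\ii\theta}\Big(1-\frac1{a^2}\Big)\Big].
\end{equation}
The imaginary parts of the two roots are
\[
-\frac1a\pm\sin\theta\,\sqrt{a^{-2}-1}\quad(|a|\le1),\qquad
-\frac1a\pm\cos\theta\,\sqrt{1-a^{-2}}\quad(|a|>1).
\]
Both have the sign $-\sgn a$ if $a^2<1+\cos^{-2}\theta=a_c^2$. They have opposite signs if $a^2>a_c^2$. The table now follows from Thm.~\ref{thm:main}(i) and (iii).

Let $|a|=a_c$. One root has imaginary part $-2/a$. The other is real and comes from the zero of $G$ at which $(k,s_1,s_2)$ is a positive multiple of $(a,\ii\rho,2-\ii\rho)$. There, at fixed $k$,
\[
\frac{\partial G}{\partial s_1}=\alpha\Big(1+\frac{s_1}{s_2}\Big)=\frac{2\alpha}{2-\ii\rho}.
\]
Let $g_1$ be the leading term of $g-G$ at this zero. By the implicit function theorem, $\xi=\tan\phi=\ii s_1/k$ is displaced to leading order by
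\[
\frac\ii k\,\Delta,\qquad \Delta=-\frac{2-\ii\rho}{2\alpha}\,g_1.
\]
If $\Re\Delta<0$, then $\Im\phi$ has the sign $-\sgn a$, and \eqref{eq:exact} gives $w_\infty=\sgn a$.

For $\mu,\ell>0$ we have $g_1=-2\ii\ell$ and $\Re\Delta=-\ell\rho/(\nu(1+\rho^2))<0$. For $\mu=\ell=0$ the zero is at $\kappa=0$, $k=aR/\sqrt2$. Eqs.~\eqref{eq:X2} and \eqref{eq:delta} give
\[
s_2=\sqrt2R-\frac{2\nu f-1}{2\sqrt2\,\nu^2R}+O(R^{-3}),\qquad \delta_1+\delta_2\sim\frac{4-2a}{4\nu^2R^2}.
\]
Thus $g_1=(2\nu f+3-2a)/(2\sqrt2\,\nu R)$, which is positive for $f>0$, and again $\Re\Delta<0$.
\end{proof}

\subsection{Boundary conditions of first order}

\begin{proof}[Proof of Thm.~\ref{thm:main}(iv)]
Introduce
\[
\chi_+=\ii(\sigma_x+\ii\sigma_y)=\eta-\alpha\partial_yu_+,\qquad
\chi_-=-\ii(\sigma_x-\ii\sigma_y)=\eta-\beta\partial_yu_-.
\]
Then \eqref{eq:first} reads $a_+u_++a_-u_-+b_+\chi_++b_-\chi_-=0$, where the vectors $a_\pm\in\C^2$ are affine in $k$ and $b_\pm\in\C^2$ are constant.

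\emph{The bound.} Let $[\,\cdot\,,\cdot\,]$ denote the determinant of two boundary values, evaluated on the two waves $\psi_j\ee^{-s_jy}$. By the Cauchy--Binet formula,
\[
g=m_0[u_+,u_-]+m_1[\chi_+,u_-]+m_2[u_+,\chi_-]+m_3[\chi_+,\chi_-]+m_4[u_+,\chi_+]+m_5[u_-,\chi_-],
\]
where $m_0=\det(a_+,a_-)$, $m_1=\det(b_+,a_-)$, and so on. As a polynomial in $k$, $m_0$ has degree at most two, $m_3$ is constant, and the others have degree at most one.

The heights of $\psi_1$ and $\psi_2$ are $\eta_1\sim2\nu(k-s_1)\delta_1$ and $\eta_2\sim-2\nu(k+s_2)\delta_2$, both $O(R^{-1})$. With \eqref{eq:delta} we find
\begin{align*}
[u_+,u_-]&=1+O(R^{-4}),&[\chi_+,\chi_-]&=\alpha\beta s_1s_2+O(1),\\
[\chi_+,u_-]&=\alpha s_1+O(R^{-1}),&[u_+,\chi_+]&=-\delta_2(\alpha s_1+\beta s_2+2\nu k)+O(R^{-3}),\\
[u_+,\chi_-]&=\beta s_2+O(R^{-1}),&[u_-,\chi_-]&=\delta_1(\alpha s_1+\beta s_2-2\nu k)+O(R^{-3}).
\end{align*}
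Hence $g=g_0+O(1)$, with $g_0=m_0+m_1\alpha s_1+m_2\beta s_2+m_3\alpha\beta s_1s_2$.

Suppose first that $g_0$ is a non-constant polynomial in $(k,s_1,s_2)$. Its top homogeneous part has degree one or two. It does not vanish identically when $(s_1,s_2)=(-\ii\kappa,\varsigma)$, because $\varsigma$ is not rational. So it equals $G$, and $|w_\infty|\le2$ by (iii).

Suppose now that $m_1=m_2=m_3=0$ and that $m_0$ is constant. If also $m_4=m_5=0$, then $w_\infty=0$. If $m_4\not\equiv0$, then $m_2=m_3=0$ forces $b_-=0$, so $m_5=0$. Moreover $m_1=0$ makes $a_-$ a polynomial multiple of $b_+$, so $m_4$ divides $m_0$. Thus either $m_4$ is constant and $g\to m_0\ne0$, which gives $w_\infty=0$, or else $g=m_4[u_+,\chi_+]$. In the same way, $m_5\not\equiv0$ leads to $w_\infty=0$ or to $g=m_5[u_-,\chi_-]$.

It remains to treat these two determinants, since the factors $m_4$, $m_5$ cancel in $S_\epsilon$. The polynomial $F$ of $\alpha s_1+\beta s_2\pm2\nu k$ is \eqref{eq:Fa} with $a=\pm1$, and has the double root $\mp\ii$. By \eqref{eq:norm} these functions have no zeros on large circles and wind $\mp1$ times. As $\delta_2$ does not wind and $\delta_1$ winds $-2$ times, both determinants wind $-1$ times. So $w_\infty=1$.

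\emph{Attainment.} The no-slip condition gives $w_\infty=0$, and \eqref{eq:family} with $a=\pm1$ gives $w_\infty=\pm1$. For $p\in\R$ consider the real and passive condition
\[
\sigma_x=\tfrac32\,p\,\partial_xu,\qquad \sigma_y=\tfrac12\,p\,\partial_xv.
\]
It reads $\chi_+=-pk(u_++u_-/2)$ and $\chi_-=pk(u_+/2+u_-)$, whence
\[
G=(pk-\ii\alpha\kappa)(\beta\varsigma-pk)+p^2k^2/4.
\]
Put $\kappa=1$ and $k=Y/p$, and let $|p|\to\infty$. Then $\beta^2\varsigma^2\to|\alpha|^2$, and the coefficients of $F$ converge to those of the quartic
\[
\prod_{c=\pm|\alpha|}\big[(Y-\ii\alpha)(c-Y)+Y^2/4\big].
\]
Each root of this quartic satisfies
\[
\ii\alpha=\frac{3Y}4-\frac c4-\frac{c^2}{4(Y-c)}
\]
for one of the two values of $c$. The imaginary part of the right-hand side has the sign of $\Im Y$, and $\Im(\ii\alpha)=\nu>0$. All four roots are therefore in the upper half-plane. For large $|p|$ the four roots $\xi=p/Y$ of $F$ have $\sgn\Im\xi=-\sgn p$, and $w_\infty=2\sgn p$.
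\end{proof}

\appendix

\section{The upper band}\label{app:band}

We prove the remaining claims of Prop.~\ref{prop:bulk}. For $\mu=0$ the roots of \eqref{eq:disp} are $0$ and $\pm\sqrt{X+(f-\nu X)^2}$. Moreover $X_1+X_2=(2\nu f-1)/\nu^2$, which gives (c). Let $\mu>0$. In terms of $\lambda=\ii\omega$, eq.~\eqref{eq:disp} is the real cubic
\begin{equation}\label{eq:cubic}
\lambda\big[(\lambda-\mu X)^2+(f-\nu X)^2\big]+X(\lambda-\mu X)=0.
\end{equation}
A root with $\Re\omega>0$ exists exactly when the cubic has a non-real pair of roots, and it is then unique and simple. This is the case at $X=0$. For $X>0$ put $\lambda=\mu Xx$ to get
\begin{equation}\label{eq:scaled}
x\big[(x-1)^2+m^2\big]+p(x-1)=0,\qquad p=\frac1{\mu^2X},\quad m=f\mu p-\frac\nu\mu.
\end{equation}
Every real root of \eqref{eq:scaled} lies in $(0,1]$.

\paragraph{The gap condition.} Suppose that all three roots $x_i$ are real. Their sum is $2$ and their product is $p$, so $p\le8/27$. The elementary symmetric functions of the numbers $1-x_i\ge0$ satisfy $e_1=1$, $e_3=m^2$ and $e_2-e_3=p$. The inequalities $e_1e_2\ge9e_3$ and $e_2^2\ge3e_1e_3$ give $p\ge\frac89e_2\ge\frac{8\sqrt3}9|m|$. Hence
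\[
0<\frac\nu\mu=f\mu p-m\le p\Big(f\mu+\frac{3\sqrt3}8\Big)\le\frac8{27}\Big(f\mu+\frac{3\sqrt3}8\Big),
\]
and \eqref{eq:gap} fails.

Conversely, for $0<y\le1/3$ the cubic with $p=2y(1-y)^2$ and $m=-y\sqrt{1-2y}$ has the real roots $1-y,\,1-y,\,2y$. Along this curve, $m-f\mu p+\nu/\mu$ is positive near $y=0$. At $y=1/3$ it equals $(27\nu-8f\mu^2-3\sqrt3\mu)/(27\mu)$. If \eqref{eq:gap} fails it vanishes somewhere, so \eqref{eq:cubic} has only real roots at some $X>0$. By continuity in $X$, the non-real pair collides at or before that value.

\paragraph{The second root.} Let $\lambda=\ii\omega_+(X)$ with $X>0$. The real root $\lambda_0$ of \eqref{eq:cubic} satisfies $0<\lambda_0\le\mu X$ and $|\lambda|^2\lambda_0=\mu X^2$. Hence $X\le|\lambda|^2$, with equality only if $f=\nu X$. The strict inequality is obvious at $X=0$.

Now fix $\lambda$, and consider the quadratic polynomial in $X$
\[
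(\lambda-\mu X)(\lambda-\mu X+X/\lambda)+(f-\nu X)^2.
\]
The coefficients of $X^2$ and $X$ have imaginary parts $\mu\Im\lambda/|\lambda|^2$ and $-2\mu\Im\lambda$. If both roots were in $[0,\infty)$, their sum would therefore be $2|\lambda|^2$. By the previous inequality both would equal $|\lambda|^2=f/\nu$. But at a root $X=f/\nu$ the derivative is $(\lambda-\mu X)(1/\lambda-\mu)$, which is not zero because $\lambda$ is not real. This proves (c).

\section{Bulk viscosity and drag}\label{app:bulk}

Add $\zeta\nabla(\nabla\cdot U)-rU$ to the momentum equations, with $0\le\zeta<2\nu$ and $r\ge0$. In place of \eqref{eq:gap}, assume that there is a frequency with positive real part at every real momentum. For $\zeta>0$ its eigenline has no limit at infinity. We extend the bundle to the sphere by declaring the section with $u_+=1$ to be regular there. Set
\[
\tilde\nu=\sqrt{\nu^2-\zeta^2/4},\qquad \tilde\mu=\mu+\zeta/2.
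\]

\begin{prop}
Suppose that the edge modes are isolated at every fixed $k$. Then $C_+=1+\sgn f$, and Thm.~\ref{thm:main}(i) and (iii) hold with $\tan\theta=\tilde\mu/\tilde\nu$. The no-slip condition satisfies this hypothesis and has $\nb=C_+$.
\end{prop}

\begin{proof}
Eq.~\eqref{eq:M} holds with $\ii r$ added to $q_\pm$ and with $\tau=1/(2\omega)-\ii\zeta/2$, while $\eta=(z_-u_++z_+u_-)/(2\omega)$. We still have $\Re\tau>0$. So $\det M$ has degree two in $X$, and $\Phi$ does not vanish. The two outer branches are $\omega\sim(\pm\tilde\nu-\ii\tilde\mu)X$, with $\omega/X$ holomorphic in $1/X$. Furthermore $q_-(X_1)\sim(\nu+\tilde\nu)X_1$ and $q_+(X_2)\sim-(\nu+\tilde\nu)X_2$. Hence \eqref{eq:factor} persists.

The proofs of (i) and (iii) used Prop.~\ref{prop:bulk}(c) only to obtain \eqref{eq:Pi}, which now holds with $\Pi=1$ by hypothesis. They therefore apply unchanged.

For no-slip, $g$ is a constant multiple of $1-\delta_1\delta_2$, where
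\[
\delta_1\delta_2\sim b^2\,\frac{k+s_1}{k-s_1}\,\frac{k-s_2}{k+s_2},\qquad b=\frac{\zeta}{2(\nu+\tilde\nu)}<1.
\]
At fixed $k$ and as $\omega\to\infty$, this product tends to $b^2$ for any choice of signs of $s_1,s_2$. So no branch of the algebraic function $D(k,\cdot)$ vanishes identically, and the modes are isolated.

On the unit circle $G=1-b^2\ee^{-2\ii\phi}\varrho$, with $\varrho=(k-\varsigma)/(k+\varsigma)$. Since $|k^2-\varsigma^2|=1$ we have $|1+\varrho|^2/|\varrho|=4\cos^2\phi$. At a zero of $G$ the same quantity would equal $b^2+b^{-2}+2\cos2\phi>4\cos^2\phi$. Thus $G$ has no zero for any $b\in[0,1)$. It is homotopic to $1$, and $w_\infty=0$.
\end{proof}

\end{document}
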